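\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools,microtype,enumitem,hyperref}
\usepackage[margin=1.4in]{geometry}
\setlist[enumerate,1]{label={(\arabic*)}}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
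\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Test ideals in mixed characteristic via a single boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a normal integral scheme, flat and quasi-projective over a discrete valuation ring of mixed characteristic, or the spectrum of a complete normal local domain of mixed characteristic. We show that the test ideals $\tau(X,\Delta,\fa^t)$ have a largest member as $\Delta$ ranges over all boundaries. This is the mixed characteristic case of a theorem of de Fernex--Hacon. We also show that asymptotic test ideals are computed by a single $\bQ$-divisor, and we characterize the existence of a BCM-regular boundary by a splitting condition on a finite cover.
\end{abstract}

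\maketitle

\section{Introduction}

Let $X$ be a normal integral scheme. By a \emph{boundary} on $X$ we mean an effective $\bQ$-divisor $\Delta$ such that $K_X+\Delta$ is $\bQ$-Cartier. When $X$ is not $\bQ$-Gorenstein there is no preferred boundary, and one would like to know whether some boundary is as mild as all the others at once. For varieties in characteristic zero, de Fernex and Hacon \cite{dFH09} showed that this is so: the multiplier ideals $\cJ(X,\Delta,\fa^t)$ have a largest member.

In characteristic $p>0$, Schwede \cite{Sch11} proved that the big test ideal $\tau(X,\fa^t)$ is the sum of the ideals $\tau(X,\Delta,\fa^t)$, leaving open whether one boundary is enough. Schwede and Smith \cite{SS10} treated the strongly $F$-regular case, and the question was recently answered affirmatively by Ajit \cite{Aji26}.

In mixed characteristic, test ideals of pairs were defined by Ma and Schwede \cite{MS21} using perfectoid big Cohen--Macaulay (BCM) algebras. They were made into a theory of coherent sheaves by Bhatt, Ma, Patakfalvi, Schwede, Tucker, Waldron and Witaszek \cite{BMP}. These two papers cover the following settings, respectively.
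\begin{itemize}
\item[(L)] $X$ is the spectrum of a complete normal noetherian local domain of mixed characteristic $(0,p)$.
\item[(G)] $X$ is a normal integral scheme, separated, flat and of finite type over a DVR $\Lambda$ of mixed characteristic $(0,p)$.
\end{itemize}
To our knowledge, the existence of an optimal boundary has remained open in both. Our main result settles it, with no hypothesis on the residue field.

\begin{thm}\label{main}
Let $X$ be as in \textup{(L)}, or as in \textup{(G)} and quasi-projective. Fix a $\bQ$-divisor $\Delta_0\geq0$, a nonzero ideal $\fa\subseteq\cO_X$ and $t\in\bQ_{\geq0}$. There is a boundary $\Delta\geq\Delta_0$ such that
\[\tau(X,\Delta',\fa^t)\subseteq\tau(X,\Delta,\fa^t)\]
for every boundary $\Delta'\geq\Delta_0$. In setting \textup{(G)}, the containment also holds on $U$ for every boundary $\Delta'\geq\Delta_0|_U$ on an open set $U\subseteq X$. One may take the index of $K_X+\Delta$ to be prime to $p$.
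\end{thm}

For $\Delta_0=0$ we denote this largest ideal by $\tau(X,\fa^t)$, or by $\tau(X)$ if $\fa=\cO_X$. By noetherianity, the problem is to dominate two given boundaries by a third. We do this by means of the following statement about rational functions.

\begin{thm}\label{directed}
Let $X$ be as in \textup{(L)} or \textup{(G)}, let $\Delta$ be a $\bQ$-divisor with $K_X+\Delta$ $\bQ$-Cartier, and let $\fa$ and $t$ be as above. Given $f,g\in K(X)^\times$ and $c\in\bQ_{>0}$, there is a form $H\in\bZ[x,y]$ of some degree $N\geq1$ such that $H(f,g)\neq0$ and
\[\tau(X,\Delta+c\div f,\fa^t)+\tau(X,\Delta+c\div g,\fa^t)\subseteq\tau\left(X,\Delta+\tfrac{c}{N}\div H(f,g),\fa^t\right).\]
\end{thm}

In characteristic zero one takes $H$ general and applies Bertini's theorem on a log resolution. Test ideals are not computed on resolutions, and Bertini's theorem fails for them in characteristic $p$ \cite{Byd18}. In that setting one has the identity $(f+g)^{1/q}=f^{1/q}+g^{1/q}$ for $q=p^e$. In mixed characteristic this identity holds only modulo $p^{1/q}$, which is too coarse to control a fixed local cohomology class. Most of our work goes into the following substitute, where $R^+$ denotes an absolute integral closure of $R$.

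\begin{prop}\label{key}
Let $\Spec R$ be as in \textup{(L)}, let $\cM$ be an $R^+$-module, and let $V\subseteq\cM$ be an $R$-submodule of finite length. Fix nonzero $s_1,s_2\in R^+$, an integer $k\geq2$ and $\epsilon\in\bQ_{>0}$. There is a constant $C$ such that, for every $q=p^e$ with $e\geq1$, all but at most $C$ of the integers $0\leq j\leq\epsilon q/2$ have the following property: for every $\eta\in V$,
\[\left(s_1^q-p^js_2^q\right)^{\frac{k-1}{kq}}\eta=0\quad\Longrightarrow\quad p^\epsilon s_1\eta=p^\epsilon s_2\eta=0.\]
\end{prop}

To prove it, we replace the $q$-th root by an explicit polynomial, so that the hypothesis makes a polynomial with coefficients in $\cM$ vanish at many $p$-power roots of unity. This forces either its coefficients to be small or its Newton polygon to have a long edge, whose slope is determined by $j$. We then show that a module of finite length can supply long edges at only boundedly many slopes.

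Theorem \ref{directed} also applies to linear series. It gives an analog of \cite[Proposition~9.2.28]{Laz04} for test ideals and for asymptotic test ideals, such as those used in \cite{Iwa26}.

\begin{cor}\label{series}
Let $X$ be as in \textup{(G)}, let $\Delta$ be a boundary and let $c\in\bQ_{>0}$. Let $A$ be a Cartier divisor and $W_\bullet\subseteq\bigoplus_{n\geq0} H^0(X,\cO_X(nA))$ a graded subring which is nonzero in some positive degree, with base ideals $\fb_n$. Then there are $n\geq1$ and $D\in|W_n|$ with
\[\sum_{m\geq1,\ W_m\neq0}\tau(X,\Delta,\fb_m^{c/m})=\tau\left(X,\Delta+\tfrac cnD\right).\]
In particular, if $A$ is semiample, then $\tau(X,\Delta+\Gamma)=\tau(X,\Delta)$ for some effective $\Gamma\sim_\bQ A$.
\end{cor}

Finally, McDonald \cite{McD23} described the de Fernex--Hacon multiplier ideal, and the test ideal in characteristic $p>2$, as sums of images of maps from canonical modules of covers. We obtain such a description in mixed characteristic, and a single map suffices. Here $\tau(\omega_S)\subseteq\omega_S$ is the test module of $S$.

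\begin{cor}\label{split}
Let $\Spec R$ be as in \textup{(G)}. Then $\tau(R)$ is the largest of the ideals $\phi(\tau(\omega_S))$, where $R\subseteq S$ ranges over finite extensions of normal domains and $\phi\in\Hom_R(\omega_S,R)$. Consequently, the following are equivalent:
\begin{enumerate}
\item $(R,\Delta)$ is BCM-regular, that is, $\tau(R,\Delta)=R$, for some boundary $\Delta$;
\item $R$ is a direct summand of the $R$-module $\tau(\omega_S)$ for some such $S$.
\end{enumerate}
\end{cor}

\section{Complete local rings}

\subsection*{Preliminaries}

In this section $(R,\fm)$ is a complete normal noetherian local domain of mixed characteristic $(0,p)$ and dimension $d$. We fix a canonical divisor $K_R$, so that $\omega_R=R(K_R)$ is Matlis dual to the artinian module $H^d_\fm(R)$. Rational powers of elements of $R^+$ are defined up to roots of unity, and we specify a choice only where it matters.

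In a \emph{pair} $(R,\Delta)$, the $\bQ$-divisor $K_R+\Delta$ is required to be $\bQ$-Cartier, but $\Delta$ need not be effective.

\begin{definition}[{\cite[Section~6]{MS21}}]
Let $(R,\Delta)$ be a pair with $K_R+\Delta=\frac1m\div\gamma$ for some $\gamma\in R$. The \emph{test ideal} of the pair is
\[\tau(R,\Delta)=\Ann_{\omega_R}\ker\left(H^d_\fm(R)\xrightarrow{\ \gamma^{1/m}\ }H^d_\fm(B)\right),\]
where $B$ is a sufficiently large perfectoid BCM $R^+$-algebra. The definition extends to all pairs by the rule $\tau(R,\Delta+\div f)=f\,\tau(R,\Delta)$.
\end{definition}

This is a fractional ideal. It decreases as $\Delta$ increases, and it lies in $R$ if $\Delta\geq0$. Any set of perfectoid BCM $R^+$-algebras maps to a common one \cite[Theorem~4.9]{MS21}, so we may and do fix one $B$ that works for all $\Delta$. By \cite[Propositions~6.4 and~6.10]{MS21}, for $0\neq z\in R$ we have
\begin{equation}\label{perturb}
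\tau(R,\Delta+\epsilon\div z)=\tau(R,\Delta)\qquad\text{for rational }0<\epsilon\ll1.
\end{equation}
For a nonzero ideal $\fa$ and $t\in\bQ_{\geq0}$ one sets
\begin{equation}\label{triple}
\tau(R,\Delta,\fa^t)=\sum_{n\geq1}\ \sum_{0\neq a\in\fa^n}\tau\left(R,\Delta+\tfrac tn\div a\right).
\end{equation}
Finitely many terms suffice, so \eqref{perturb} holds for these ideals too.

We will need Heitmann's Brian\c con--Skoda theorem for two-generated ideals.

\begin{thm}[{\cite[Theorem~2.13]{Hei97}; see also \cite[Corollary~5.1]{RS24}}]\label{bs}
If $I\subseteq R^+$ is generated by two elements and contains a power of $p$, then $\overline{I^k}\subseteq I^{k-1}$ for all $k\geq2$.
\end{thm}

We next record some facts about roots of unity. Let $L=p^l$ with $l\geq1$, and let $\zeta\in R^+$ be a primitive $L$-th root of unity. If $L\nmid i$, then $1-\zeta^i$ is a unit multiple of $p^{\beta(i)}$, where
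\[\beta(i)=\frac{p^{\ord_p(i)+1}}{(p-1)L}=\frac1L\Bigg(\frac p{p-1}+\sum_{s=1}^{\ord_p(i)}p^s\Bigg).\]
We put $\beta(i)=\infty$ if $L\mid i$. For $0\leq\ell<L$, set
\[\theta(\ell)=\sum_{i=1}^\ell\beta(i)=\frac1L\Bigg(\frac{p\ell}{p-1}+\sum_{s=1}^{l-1}p^s\left\lfloor\frac{\ell}{p^s}\right\rfloor\Bigg).\]
The last expression shows that
\begin{equation}\label{theta}
\theta(\ell)\leq\frac{(l+1)\ell}{L}\qquad\text{and}\qquad\theta(p^n)\geq\frac{np^n}{L}\quad\text{for }0\leq n<l.
\end{equation}

We measure elements of a module by the power of $p$ needed to kill them.

\begin{definition}
Let $y$ be a $p$-power torsion element of an $R^+$-module. Its \emph{size} is
\[\|y\|=\sup\{s\in\bQ_{>0}:p^sy\neq0\}\in\{-\infty\}\cup(0,\infty),\]
where $\sup\emptyset=-\infty$.
\end{definition}

Directly from the definition, for $a\in R^+$ and $s\in\bQ_{\geq0}$ we have
\begin{equation}\label{size}
\begin{gathered}
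\|ay+y'\|\leq\max\{\|y\|,\|y'\|\},\\
\|p^sy\|\leq\|y\|-s,\quad\text{with equality if }\|y\|>s.
\end{gathered}
\end{equation}
In particular, a finite sum is nonzero if one of its terms has finite size, strictly larger than the sizes of all the other terms.

\begin{definition}
A \emph{gauge} on an $R$-module $V$ is a function $\nu\colon V\to\bR\cup\{-\infty\}$ with $\nu(0)=-\infty$ and $\nu(a\eta+\eta')\leq\max\{\nu(\eta),\nu(\eta')\}$ for all $a\in R$ and $\eta,\eta'\in V$.
\end{definition}

The sublevel sets of a gauge form a chain of submodules. Hence a gauge on a module of finite length takes only finitely many values.

\subsection*{Results}

We prove Proposition \ref{key} by combining three lemmas. The first approximates the $q$-th root of a binomial by a polynomial. It can be viewed as an explicit relative of Scholze's approximation lemma \cite[Lemma~6.5]{Sch12}. What matters for us is that the logarithm of the degree grows only linearly in $q$.

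\begin{lemma}\label{approx}
Let $k\geq2$, $M\geq1$ and $e\geq1$ be integers. Put
\[q=p^e,\qquad n=kMq,\qquad D=p^n,\qquad L=qD,\]
and let $\zeta$ be a primitive $L$-th root of unity. For nonzero $u,w\in R^+$,
\[P(u,w):=\prod_{i=0}^{D-1}(u-\zeta^iw)\ \in\ \left((u^L-w^L)^{\frac{k-1}{kq}},\ p^M\right)R^+.\]
\end{lemma}

\begin{proof}
Write $P=P(u,w)$ and $h=u^L-w^L=\prod_{i\in\bZ/L}(u-\zeta^iw)$, and let $I=(h^{1/(kq)},p^M)$. The ideal in the statement contains $I^{k-1}$, so by Theorem \ref{bs} it is enough to show $P\in\overline{I^k}$. We apply the valuative criterion in a finite $R$-subalgebra of $R^+$ containing $u,w,\zeta$ and $h^{1/(kq)}$. Thus we must prove
\begin{equation}\label{val}
v(P)\geq\min\{v(h)/q,\ kMv(p)\}
\end{equation}
for every real valuation $v$ that is nonnegative on this subalgebra. This is clear if $v(p)=0$, so assume $v(p)=1$. If $v(u)\neq v(w)$, all $L$ factors of $h$ have the same value, and $v(P)=v(h)/q$.

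Suppose then that $v(u)=v(w)$. Put $x_i=v(u/w-\zeta^i)$, and choose $i_0$ with $x_{i_0}$ maximal. The ultrametric inequality and the maximality of $x_{i_0}$ give
\[x_i=\min\{x_{i_0},\beta(i-i_0)\}\qquad\text{for all }i.\]
If $x_{i_0}\leq\beta(D)$, then $x_i$ depends only on the class of $i$ modulo $D$, so again $v(P)=v(h)/q$. Otherwise $x_i\geq\min\{\beta(D),\beta(i-i_0)\}$ for all $i$. Summing over the residues modulo $D$ and using \eqref{theta}, we get
\[v(P)\geq\sum_{i=0}^{D-1}x_i\geq\theta(D)\geq\frac nq=kM.\]
This proves \eqref{val}.
\end{proof}

The second lemma says that a polynomial vanishing at all $L$-th roots of unity can have large coefficients only if its largest coefficients are far apart.

\begin{lemma}\label{vanish}
Let $L=p^l$ with $l\geq1$, and let $0\leq D<L$. Let $y_0,\dots,y_D$ be $p$-power torsion elements of an $R^+$-module such that $\sum_m\xi^my_m=0$ for every $L$-th root of unity $\xi$. Suppose $\rho=\max_m\|y_m\|$ is not $-\infty$, and let $m_0$ and $m_0+\ell$ be the smallest and largest indices attaining it. Then $\rho\leq(l+1)\ell/L$.
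\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $L$-th root of unity and $Q(T)=\prod_{i=1}^\ell(T-\zeta^{m_0+i})$. Combining the relations for $\xi=1,\zeta,\dots,\zeta^\ell$ with the coefficients of $Q$ gives
\begin{equation}\label{relation}
\sum_mQ(\zeta^m)y_m=0.
\end{equation}
Choose $b\geq0$ with $b\equiv m_0-m\pmod L$. Then
\[Q(\zeta^m)=\zeta^{m\ell}\prod_{i=1}^\ell(1-\zeta^{b+i})=\zeta^{m\ell}\binom{b+\ell}{\ell}_{\!\zeta}\ \prod_{i=1}^\ell(1-\zeta^i),\]
and the Gaussian binomial coefficient lies in $\bZ[\zeta]$. So every $Q(\zeta^m)$ is divisible by $p^{\theta(\ell)}$, and $Q(\zeta^{m_0})$ is a unit multiple of $p^{\theta(\ell)}$.

Suppose $\rho>\theta(\ell)$. By \eqref{size}, the term $m=m_0$ of \eqref{relation} has size $\rho-\theta(\ell)$. The terms with $m_0<m\leq m_0+\ell$ vanish. Every other term has size at most $\|y_m\|-\theta(\ell)<\rho-\theta(\ell)$. This contradicts \eqref{relation}. Hence $\rho\leq\theta(\ell)$, and we conclude by \eqref{theta}.
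\end{proof}

For one polynomial, the edges of the Newton polygon have total horizontal length at most the degree. We need a bound that is uniform over a module of finite length, which may be an infinite set.

Let $A\subseteq[0,1]$ be finite and nonempty, and let $(\nu_\alpha)_{\alpha\in A}$ be gauges on $V$. For $r\in\bR$ put
\[N_r(\eta)=\max_{\alpha\in A}\,(\nu_\alpha(\eta)-r\alpha).\]
Let $\delta_r(\eta)$ be the difference between the largest and smallest $\alpha$ attaining this maximum, with $\delta_r(\eta)=0$ if $N_r(\eta)=-\infty$. Finally, put $\delta(r)=\max_{\eta\in V}\delta_r(\eta)$.

\begin{lemma}\label{edges}
If $V$ has finite length $\mu$, then $\sum_{r\in\bR}\delta(r)\leq\mu^2$.
\end{lemma}

\begin{proof}
The gauges descend to the quotient of $V$ by the submodule on which they all equal $-\infty$. So we may assume $N_r(\eta)$ is finite for $\eta\neq0$. Put
\[V_{r,\rho}=\{\eta:N_r(\eta)\leq\rho\},\qquad\lambda(r,\rho)=\length V_{r,\rho}.\]
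For $1\leq b\leq\mu$, define
\[\rho_b(r)=\min_{\length V'\geq b}\ \max_{0\neq\eta\in V'}N_r(\eta),\qquad\Phi(r)=\sum_{b=1}^\mu(2b-1)\rho_b(r),\]
where $V'$ runs over submodules of $V$. Only finitely many functions $r\mapsto N_r(\eta)$ occur. Hence each $\rho_b$ is continuous and piecewise linear, with finitely many pieces and slopes in $[-1,0]$. The slopes of $\Phi$ therefore lie in $[-\mu^2,0]$. It suffices to show that at each $r$ the right slope of $\Phi$ exceeds the left slope by at least $\delta(r)$.

We have $\rho_b(r)\leq\rho$ if and only if $\lambda(r,\rho)\geq b$. Since $\sum_{b\leq\lambda}(2b-1)=\lambda^2$, it follows that
\begin{equation}\label{phi}
\Phi(r')-\Phi(r)=\int_\bR\left(\lambda(r,\rho)^2-\lambda(r',\rho)^2\right)d\rho.
\end{equation}
Fix $r$, and let $E$ be the finite set of real numbers of the form $\nu_\alpha(\eta)-r\alpha$. Choose $x>0$ smaller than half the distance between any two distinct points of $E$. Then $V_{r+x,\rho}=V_{r,\rho}$ unless $\rho\in[z-x,z)$ for some $z\in E$, and $V_{r-x,\rho}=V_{r,\rho}$ unless $\rho\in[z,z+x)$ for some $z\in E$. For $z\in E$ and $\sigma\in(0,1)\setminus A$, we have
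\begin{align*}
V_+&:=V_{r+x,\,z-\sigma x}=\{\eta\in V_{r,z}:\nu_\alpha(\eta)-r\alpha<z\text{ for all }\alpha<\sigma\},\\
V_-&:=V_{r-x,\,z+\sigma x}=\{\eta\in V_{r,z}:\nu_\alpha(\eta)-r\alpha<z\text{ for all }\alpha>\sigma\}.
\end{align*}
These submodules of $V_{r,z}$ intersect in $V_0=\{\eta:N_r(\eta)<z\}$. Write $a$, $a+n$ and $a+n_\pm$ for the lengths of $V_0$, $V_{r,z}$ and $V_\pm$. Then $n_++n_-\leq n$. By \eqref{phi},
\[\frac{\Phi(r+x)+\Phi(r-x)-2\Phi(r)}{x}=\sum_{z\in E}\int_0^1J(z,\sigma)\,d\sigma,\]
where
\begin{align*}
J(z,\sigma)&=a^2-(a+n_+)^2+(a+n)^2-(a+n_-)^2\\
&=2a(n-n_+-n_-)+n^2-n_+^2-n_-^2\ \geq\ 0.
\end{align*}
This proves the claim if $\delta(r)=0$. Otherwise choose $\eta$ with $\delta_r(\eta)=\delta(r)$ and take $z=N_r(\eta)$. If $\sigma$ lies strictly between the smallest and largest $\alpha$ attaining $N_r(\eta)$, then $\eta$ lies in neither $V_+$ nor $V_-$. Thus $n_\pm\leq n-1$, so $n_+^2+n_-^2\leq n(n-1)$ and $J(z,\sigma)\geq1$. These $\sigma$ form a set of measure $\delta(r)$, which proves the claim.
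\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\mu=\length V$ and choose an integer $M\geq1$ with $p^MV=0$. We show that $C=2\mu^2(kM+1)/\epsilon$ works.

Given $q=p^e$, take $n,D,L,\zeta$ and $P$ as in Lemma \ref{approx}. Write $P(x,y)=\sum_{m=0}^Da_mx^{D-m}y^m$. The $a_m$ lie in $\bZ[\zeta]$, and $a_0$ and $a_D$ are units. Choose $u,w,\varpi\in R^+$ with $u^D=s_1$, $w^D=s_2$ and $\varpi^L=p$. Define gauges on $V$ by
\[\nu_{m/D}(\eta)=\left\|a_mu^{D-m}w^m\eta\right\|,\qquad0\leq m\leq D.\]
They do not depend on $j$, and $\nu_0(\eta)=\|s_1\eta\|$ and $\nu_1(\eta)=\|s_2\eta\|$. By Lemma \ref{edges}, all but at most $C$ integers $j$ satisfy
\begin{equation}\label{good}
(kM+1)\,\delta(j/q)<\epsilon/2.
\end{equation}
Fix such a $j$ with $0\leq j\leq\epsilon q/2$, and put $r=j/q$ and $h=s_1^q-p^js_2^q$.

Suppose $\eta\in V$ is killed by $h^{(k-1)/(kq)}$. For every $L$-th root of unity $\xi$ we have $u^L-(\xi\varpi^jw)^L=h$. Since $p^M\eta=0$, Lemma \ref{approx} gives $P(u,\xi\varpi^jw)\eta=0$. In other words,
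\[\sum_{m=0}^D\xi^my_m=0,\qquad\text{where }y_m=\varpi^{jm}a_mu^{D-m}w^m\eta.\]
We claim that $N_r(\eta)<\epsilon/2$. We may assume $N_r(\eta)>0$. Since $\varpi^{jm}$ is a unit multiple of $p^{rm/D}$, \eqref{size} shows that $\max_m\|y_m\|=N_r(\eta)$, and that $m$ attains this maximum exactly when $\alpha=m/D$ attains $N_r(\eta)$. Now apply Lemma \ref{vanish} with $l=n+e$ and $\ell=D\delta_r(\eta)$. Using $n=kMq$, $e+1\leq q$ and \eqref{good}, we find
\[N_r(\eta)\leq\frac{n+e+1}{q}\,\delta(r)\leq(kM+1)\,\delta(r)<\epsilon/2,\]
as claimed. Hence $\|s_1\eta\|\leq N_r(\eta)<\epsilon$ and $\|s_2\eta\|\leq N_r(\eta)+r<\epsilon$. So $p^\epsilon$ kills both $s_1\eta$ and $s_2\eta$.
\end{proof}

We now pass to test ideals. For the global results we need to treat finitely many local rings at once.

\begin{thm}\label{local}
Let $(R_i,\Delta_i)$ be finitely many pairs, with each $\Spec R_i$ as in \textup{(L)}. Let $F$ be a field embedded in the fraction field of each $R_i$, and fix $f,g\in F^\times$ and $c\in\bQ_{>0}$. Let $\cH$ be the set of forms $H\in\bZ[x,y]$ of positive degree with $H(f,g)\neq0$, and write $\Gamma_H=\frac{c}{\deg H}\div H(f,g)$. Then there is $H\in\cH$ such that
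\[\tau(R_i,\Delta_i+\Gamma_G)\subseteq\tau(R_i,\Delta_i+\Gamma_H)\qquad\text{for all }G\in\cH\text{ and all }i.\]
\end{thm}

\begin{proof}
Write $f=f_i/z_i$ and $g=g_i/z_i$ with $f_i,g_i,z_i\in R_i$. Adding a principal divisor to $\Delta_i$ does not affect the statement. So we may assume that $K_{R_i}+\Delta_i-c\div z_i=\frac1m\div\gamma_i$ with $\gamma_i\in R_i$. Let $E_i$ and $\cM_i$ be the top local cohomology modules of $R_i$ and of its chosen BCM algebra. Let $\psi_i\colon E_i\to\cM_i$ be multiplication by $\gamma_i^{1/m}$. Then $\tau(R_i,\Delta_i+\Gamma_H)$ is the annihilator of
\[Z_i(H)=\left\{\eta\in E_i:H(f_i,g_i)^{c/\deg H}\,\psi_i(\eta)=0\right\}.\]
Put $Z_i=\bigcap_{G\in\cH}Z_i(G)$. We must find $H$ with $Z_i(H)=Z_i$ for all $i$.

The module $E_i/Z_i$ is artinian, so its socle is finitely generated. Choose a submodule $V_i\subseteq E_i$ of finite length that maps onto this socle. Now choose $H\in\cH$ minimizing
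\[\sum_i\length\left(Z_i(H)\cap V_i\right).\]
We claim that $Z_i(H)\cap V_i\subseteq Z_i(G)$ for every $G\in\cH$ and every $i$. Granting this, we have $Z_i(H)\cap V_i\subseteq Z_i$. Thus $Z_i(H)/Z_i$ meets the socle of $E_i/Z_i$ trivially, so it is zero, as required.

To prove the claim, note that replacing a form by a power does not change the modules $Z_i(-)$. So we may assume that $H$ and $G$ have the same degree $N$. Choose $\epsilon\in\bQ_{>0}$ and $c'\in\bZ[1/p]$ with $c'>c/N$, and put
\[s_{1,i}=H(f_i,g_i)^{c'},\qquad s_{2,i}=G(f_i,g_i)^{c'}.\]
If $\epsilon$ and $c'-c/N$ are small enough, then \eqref{perturb} and Matlis duality give
\begin{equation}\label{kernels}
Z_i(H)=\ker(p^\epsilon s_{1,i}\psi_i),\qquad Z_i(G)=\ker(p^\epsilon s_{2,i}\psi_i)
\end{equation}
for all $i$. Here we write $c'=a/p^b$ and take $s_{1,i}$ and $s_{2,i}$ to be $p^b$-th roots of $H(f_i,g_i)^a$ and $G(f_i,g_i)^a$. Next choose $k\geq2$ with $\frac{k-1}{k}c'\geq c/N$.

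Apply Proposition \ref{key} to each $\psi_i(V_i)\subseteq\cM_i$. The number of excluded $j$ is bounded independently of $q$. So for large $q\geq p^b$ there is a $j$ that works for every $i$ and for which
\[H'=H^{c'q}-p^jG^{c'q}\]
satisfies $H'(f,g)\neq0$; the latter condition excludes at most one more value of $j$. Then $H'\in\cH$, and
\[H'(f_i,g_i)=s_{1,i}^q-p^js_{2,i}^q,\qquad\frac{c}{\deg H'}=\frac{c}{Nc'q}\leq\frac{k-1}{kq}.\]
Proposition \ref{key} and \eqref{kernels} now give
\[Z_i(H')\cap V_i\subseteq Z_i(H)\cap Z_i(G)\cap V_i\qquad\text{for all }i.\]
By the minimality of $H$, we have $Z_i(H')\cap V_i=Z_i(H)\cap V_i$ for all $i$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{directed} in setting \textup{(L)}]
By \eqref{triple}, there are finitely many divisors $\Delta_i=\Delta+\frac t{n_i}\div a_i$, with $a_i\in\fa^{n_i}$, such that the left side in Theorem \ref{directed} is the sum of the ideals $\tau(R,\Delta_i+c\div f)$ and $\tau(R,\Delta_i+c\div g)$. Apply Theorem \ref{local} to the pairs $(R,\Delta_i)$, and take $G=x$ and $G=y$. This proves Theorem \ref{directed}.

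For Theorem \ref{main}, take $K_R\geq0$. The boundaries $\Delta\geq\Delta_0$ are the divisors $\frac1n\div f-K_R$ with $\div f\geq n(K_R+\Delta_0)$. Any two of them, given by $f$ and $g$, can be written with the same $n$. If $H$ is a form of degree $N$ with $H(f,g)\neq0$, then $\div H(f,g)\geq nN(K_R+\Delta_0)$. So Theorem \ref{directed}, applied to the pair $(R,-K_R)$ with $c=1/n$, shows that the ideals $\tau(R,\Delta,\fa^t)$ form a directed set. As $R$ is noetherian, this set has a largest member. By \eqref{perturb}, we may then replace $1/n$ by a slightly larger rational number whose denominator is prime to $p$.
\end{proof}

\section{Schemes of finite type}

\subsection*{Preliminaries}

In this section $X$ is as in (G). Note that $\Lambda$ is excellent, since its fraction field has characteristic zero. Pairs $(X,\Delta)$ are as before: $K_X+\Delta$ is $\bQ$-Cartier, and $\Delta$ need not be effective.

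The test ideal $\tau(X,\Delta,\fa^t)$ of \cite{BMP} is a coherent fractional ideal. Locally it is the trace image of
\[\pi_*\cO_Y\left(K_Y-\pi^*(K_X+\Delta+\epsilon G)-tM\right).\]
Here $G$ is a sufficiently large effective Cartier divisor, $0<\epsilon\ll1$, and $\pi\colon Y\to X$ is a sufficiently large normal alteration with $\fa\cO_Y=\cO_Y(-M)$. From this description, it is monotone in $\Delta$ and $\fa$, and it depends only on the integral closure of $\fa$. A principal factor $(f)^s$ may be traded for the divisor $s\div f$, and adding $\div f$ to $\Delta$ multiplies the ideal by $f$. The \emph{test module} is $\tau(\omega_X)=\tau(X,-K_X)\subseteq\omega_X$.

\begin{thm}[{\cite[Theorem~B]{BMP}}]\label{bmp}
Test ideals have the following properties.
\begin{enumerate}
\item Their formation commutes with smooth pullback.
\item If $x\in X$ has residue characteristic $p$ and $R=\widehat{\cO}_{X,x}$, then $\tau(X,\Delta)\cdot R=\tau(R,\Delta|_R)$.
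\item On $X[1/p]$, the ideal $\tau(X,\Delta,\fa^t)$ is the multiplier ideal.
\item $\tau(X,\Delta+\epsilon D,\fa^t)=\tau(X,\Delta,\fa^t)$ for $D\geq0$ Cartier and $0<\epsilon\ll1$.
\item $\tau(X,\Delta,(\fa+\fb)^t)=\sum_{t_1+t_2=t}\tau(X,\Delta,\fa^{t_1}\fb^{t_2})$.
\item If $\pi\colon Y\to X$ is finite and surjective, $Y$ is normal and integral, and $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$, then $\Tr\left(\tau(Y,\Delta_Y,(\fa\cO_Y)^t)\right)=\tau(X,\Delta,\fa^t)$.
\end{enumerate}
\end{thm}

By (5) and induction on the number of generators, formula \eqref{triple} holds on every affine open subset of $X$. Moreover, it is enough there to let $a$ run over the monomials of degree $n$ in a fixed set of nonzero generators of $\fa$.

\subsection*{Results}

Theorem \ref{local} handles finitely many points, whereas we need one form $H$ that works at every point of $X$. Passing to a cone bridges this gap.

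\begin{lemma}\label{cone}
Let $U$ be affine and as in \textup{(G)}, with function field $F$. There are finitely many rings $R_i$, with $\Spec R_i$ as in \textup{(L)} and with fraction fields containing $F$, that have the following property. If $\gamma,\gamma'\in F^\times\otimes\bQ$ satisfy
\[\tau(R_i,\div\gamma-K_{R_i})\subseteq\tau(R_i,\div\gamma'-K_{R_i})\qquad\text{for all }i,\]
then $\tau(U,\div\gamma-K_U)\subseteq\tau(U,\div\gamma'-K_U)$.
\end{lemma}

\begin{proof}
Changing a canonical divisor multiplies both sides of such a containment by the same rational function. So we are free to choose canonical divisors compatibly.

Let $Y$ be the normalization of a projective closure of $U$ over $\Lambda$. Let $S$ be the section ring of an ample invertible sheaf on $Y$. It is a normal domain, flat and of finite type over $\Lambda$, and
\[\kappa\colon\Spec S\setminus V(S_+)\to Y\]
is a $\mathbb G_m$-torsor. Since $S_0$ is finite over $\Lambda$, only finitely many maximal ideals $\fn_i$ of $S$ contain $S_+$, and each of them contains $p$. Let $R_i$ be the completion of $S$ at $\fn_i$. It is a normal domain by excellence.

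By Theorem \ref{bmp}(2) and faithful flatness, the hypothesis implies that
\[\tau(S,\div\gamma-K_S)\subseteq\tau(S,\div\gamma'-K_S)\]
after localizing at any $\fn_i$. Every homogeneous prime of $S$ lies in some $\fn_i$. Hence this containment holds at the generic point of every fiber of $\kappa$. By Theorem \ref{bmp}(1) and faithful flatness, the corresponding containment holds at every point of $Y$, and in particular on $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{directed} in setting \textup{(G)}]
Cover $X$ by finitely many affine open sets $U$ on which a multiple of $K_X+\Delta$ is principal. On each $U$, the left side is a finite sum of ideals $\tau(U,\Theta+c\div f)$ and $\tau(U,\Theta+c\div g)$, where $\Theta=\Delta|_U+\frac tn\div a$ and $a\in\fa(U)^n$. Each such $\Theta$ has the form $\div\gamma-K_U$ with $\gamma\in K(X)^\times\otimes\bQ$.

Apply Theorem \ref{local} to the finitely many pairs $(R_i,\div\gamma-K_{R_i})$ obtained from all of these $U$ and $\gamma$ and the rings of Lemma \ref{cone}. For the resulting form $H$, that lemma gives
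\[\tau(U,\Theta+c\div f)+\tau(U,\Theta+c\div g)\subseteq\tau(U,\Theta+\Gamma_H)\subseteq\tau(X,\Delta+\Gamma_H,\fa^t)|_U\]
for every $U$ and $\Theta$.
\end{proof}

We can now finish the proof of the main result.

\begin{proof}[Proof of Theorem \ref{main} in setting \textup{(G)}]
Fix a very ample Cartier divisor $A$. For an integer $b\geq0$, let $\cB_b$ be the set of boundaries $\Delta\geq\Delta_0$ with $K_X+\Delta\sim_\bQ bA$, and put
\[T_b=\sum_{\Delta\in\cB_b}\tau(X,\Delta,\fa^t)\subseteq\cO_X.\]
The members of $\cB_b$ are the divisors $bA-K_X+\frac1n\div f$ with $\div f\geq n(K_X+\Delta_0-bA)$. As in the local case, Theorem \ref{directed}, applied to $(X,bA-K_X)$, shows that their test ideals form a directed set. So if $\cB_b$ is nonempty, then $T_b=\tau(X,\Delta,\fa^t)$ for a single $\Delta\in\cB_b$.

We have $T_b\subseteq T_{b+1}$, since we may add to a boundary a member of $|A|$ that misses any given point. Hence the $T_b$ stabilize to an ideal $T$.

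Now let $\Delta'\geq\Delta_0|_U$ be a boundary on an open set $U$, and let $x\in U$. After shrinking $U$ around $x$, we may assume that $K_U+\Delta'=\frac1n\div_Uf$ and that $U$ is the complement of a divisor $E\in|mA|$ with $m\geq1$. For $k\gg0$, the divisor
\[\Delta''=\tfrac1n\div_Xf-K_X+kE\]
lies in $\cB_{km}$ and restricts to $\Delta'$ on $U$. Thus $\tau(U,\Delta',\fa^t)_x\subseteq T_x$. Such $\Delta'$ exist on the regular locus, so this also shows that $\cB_b$ is nonempty for $b\gg0$. Therefore $T=\tau(X,\Delta,\fa^t)$ for a boundary $\Delta\geq\Delta_0$ with the required maximality.

It remains to adjust the index. Choose a Cartier divisor $G$ such that $\Gamma=K_X+\Delta+G$ is effective, and choose $n\geq1$ with $n\Gamma$ Cartier. Take $0<\epsilon\ll1$ with $(1+\epsilon)/n\in\bZ_{(p)}$. Then $K_X+\Delta+\epsilon\Gamma=(1+\epsilon)\Gamma-G$ has index prime to $p$. By Theorem \ref{bmp}(4), the boundary $\Delta+\epsilon\Gamma$ has the same test ideal as $\Delta$.
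\end{proof}

\begin{remark}
Take $\Delta_0=0$ and $U=X[1/p]$. By Theorem \ref{bmp}(3), the boundary of Theorem \ref{main} also computes the de Fernex--Hacon multiplier ideal of the generic fiber. Moreover, $\tau(X,\fa^t)$ is computed by a single alteration, since this is true of $\tau(X,\Delta,\fa^t)$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{series}]
The ideal $\fb_m$ is locally generated by finitely many elements of $W_m$, and the monomials of degree $k$ in these elements lie in $W_{mk}$. By \eqref{triple} and the remark following Theorem \ref{bmp}, the left side is therefore the sum of the ideals
\[\tau\left(X,\Delta+cA+\tfrac cn\div f\right),\qquad n\geq1,\quad0\neq f\in W_n\subseteq K(X).\]
Any two of these can be written with the same $n$. If $f,g\in W_n$ and $H\in\bZ[x,y]$ is a form of degree $N$, then $H(f,g)\in W_{nN}$. So these ideals form a directed set by Theorem \ref{directed}, and one of them equals the sum. Take $D=nA+\div f$ for this one.

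If $A$ is semiample, take $c=1$ and let $W_\bullet$ be the full section ring. Then $\fb_m=\cO_X$ for some $m$, so the sum is $\tau(X,\Delta)$.
\end{proof}

For the last corollary we follow \cite{McD23} in viewing a map $\omega_S\to R$ as an anticanonical section on the cover. That paper descends such sections using a Galois norm and a generality argument. Here we use all the coefficients of the characteristic polynomial.

\begin{proof}[Proof of Corollary \ref{split}]
Take $K_R\geq0$. For a finite cover $\pi\colon\Spec S\to\Spec R$ as in the statement, put $K_S=\pi^*K_R+\Ram_\pi$. Since the field trace identifies $S(\Ram_\pi)$ with $\Hom_R(S,R)$, the nonzero maps $\phi\colon\omega_S\to R$ are exactly the maps $\Tr(s\cdot-)$ with $\div s\geq\pi^*K_R$. For such a map,
\begin{equation}\label{image}
\phi(\tau(\omega_S))=\Tr\left(\tau(S,\div s-K_S)\right).
\end{equation}

Let $T^n+a_1T^{n-1}+\dots+a_n$ be the characteristic polynomial of $s$ over the fraction field of $R$. In the normalization of $R$ in a Galois closure, the divisor of each conjugate of $s$ is at least the pullback of $K_R$. Hence $a_i\in R(-iK_R)$. Put $m=n!$ and $\fa=R(-mK_R)$, so that $a_i^{m/i}\in\fa$. Every valuation $v$ that is nonnegative on $S$ satisfies $v(s)\geq\min_iv(a_i)/i\geq v(\fa)/m$. Thus $s^m$ is integral over $\fa S$. By \eqref{image} and Theorem \ref{bmp}(6),
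\[\phi(\tau(\omega_S))\subseteq\Tr\left(\tau(S,-K_S,(\fa S)^{1/m})\right)=\tau(R,-K_R,\fa^{1/m}).\]
By \eqref{triple}, the last ideal is a sum of test ideals of divisors $\frac1{mk}\div a-K_R$ with $a\in\fa^k$. These are boundaries, so $\phi(\tau(\omega_S))\subseteq\tau(R)$.

Conversely, since $\Spec R$ is affine, we may take $A=0$ in the proof of Theorem \ref{main}. This gives a boundary $\Delta$ with $\tau(R)=\tau(R,\Delta)$ and $K_R+\Delta=\frac1n\div f$. Let $S$ be the normalization of $R[s]$, where $s\in R^+$ satisfies $s^n=f$. Then $\div s\geq\pi^*K_R$. By \eqref{image} and Theorem \ref{bmp}(6), the map $\phi=\Tr(s\cdot-)$ satisfies $\phi(\tau(\omega_S))=\tau(R)$.

Finally, $\tau(\omega_S)$ and $\omega_S$ agree in codimension one by Theorem \ref{bmp}(2) and (3), because a DVR has trivial test ideal or multiplier ideal. As $R$ is normal, every $R$-linear map $\tau(\omega_S)\to R$ therefore extends to $\omega_S$. So $\tau(R)=R$ if and only if some $\tau(\omega_S)$ surjects onto $R$, and any such surjection splits. By Theorem \ref{main}, the equality $\tau(R)=R$ is condition (1).
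\end{proof}

\end{document}
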